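\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\DD{{\mathbf D}}
\def\FF{{\mathbf F}}
\def\LL{{\mathbf L}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\GM{{\mathbf G}_m}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\Sing{\operatorname{Sing}}
\def\fix{\operatorname{fix}}

\begin{document}

\title[Universality of isolated singularities]{Iomdin series and the
universality of isolated hypersurface singularities in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

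Let $k$ be an algebraically closed field of characteristic zero and let $f$ be
a non zero polynomial over $k$ vanishing at the origin. Denef and Loeser
\cite{motivic}, \cite{barc} attach to $f$ a motivic Milnor fiber $\cS_{f,0}$.
It lies in $\cM_k^{\hat\mu}$, the Grothendieck ring of varieties with an action
of the group $\hat\mu$ of roots of unity, in which the class $\LL$ of the affine
line has been inverted. The class
\[
\phi_{f,0}:=1-\cS_{f,0}
\]
plays the role of the vanishing cycles. It determines the zeta function of the
monodromy and the Hodge spectrum.

An arbitrary singularity is usually studied through the series $f+g^N$,
$N\gg0$, whose members have a smaller singular locus when $g$ is general. This
method is due to Iomdin \cite{iomdin}. The change of the spectrum along the
series was conjectured by Steenbrink \cite{St} and established by M.~Saito
\cite{Sa}. Guibert, Loeser and Merle \cite{GLM} computed the difference
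$\phi_{f,0}-\phi_{f+g^N,0}$ itself, with no assumption on the singular locus.
After several such steps one reaches an isolated singularity. This does not
express $\phi_{f,0}$ in terms of isolated singularities, because each step
leaves a correction term of another kind, built from iterated vanishing cycles.
One is led to the following problem.

\begin{question}
Which elements of $\cM_k^{\hat\mu}$ are linear combinations of vanishing cycles
of isolated hypersurface singularities? Are the vanishing cycles of every
singularity among them?
\end{question}

We show that, once $\LL-1$ is inverted, all elements are. Precisely, Theorem
\ref{MT} states that for every $A$ in $\cM_k^{\hat\mu}$ there is an identity
\begin{equation}\label{intro}
\LL^{a}(\LL-1)^{b}A=\sum_i n_i\,\phi_{f_i,0}
\end{equation}
in which $a,b\geq 0$ and the $n_i$ are integers, and each $f_i$ is a polynomial
with an isolated critical point at the origin. The number of variables of $f_i$
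may depend on $i$. In particular $A$ may be the class of any variety with a good
action of a finite cyclic group, or the vanishing cycles of any non isolated
singularity.

The factor $(\LL-1)^b$ cannot be removed. One obstruction is a motivic form of
A'Campo's theorem \cite{AC}. In Theorem \ref{obs} we find a second one, which
comes from duality and applies only to isolated singularities. It shows that
$b\geq 2$ is needed for the class of an elliptic curve. It also shows that,
without localization, the second question has a negative answer, already for a
quartic in four variables. We do not determine the span before localization:
our exponent $b$ depends on a resolution of singularities, and we do not know
whether $b=2$ always suffices.

The model for a statement like (\ref{intro}) is the theorem of Belkale and
Brosnan \cite{BB}, by which graph hypersurfaces span the Grothendieck ring after
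the classes $\LL^n-\LL$, $n>1$, are inverted. That arbitrary motives occur in
degenerations of smooth hypersurfaces was used by Ayoub \cite{Ay} in connection
with Schur finiteness. Motivic zeta functions of suspensions and of
L\^e--Iomdin singularities, the kind of germs used below, are studied in
\cite{AGGL}. It is easy to make a given variety occur, up to birational
equivalence, in a resolution of an isolated singularity. But it is then
accompanied by cyclic covers and hyperplane sections over which one has no
control, and in (\ref{intro}) all of these have to cancel.

We obtain the cancellation without computing these terms. The formula of
\cite{GLM} is linear in the vanishing cycles of $f$, viewed as a class over the
ambient space. So a linear relation between such classes which holds outside
the origin gives, at the origin, a combination of isolated singularities. We
produce two relations of this kind. They compare a homogeneous polynomial with
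its general hyperplane section $t=0$, after adding $t^N$, $w^N$ or $(tw)^N$,
where $w$ is a new variable. They show that convolution with $[\mu_N]$, and
convolution with $[\mu_N]+\LL-1$, both take $(\LL-1)^bA$ into the span of
isolated singularities when $b$ and $N$ are large. The theorem follows by
subtraction.

Section \ref{gr} fixes the notation. In section \ref{mvc} we introduce the
homogeneous polynomials we need and prove that there are enough of them. The
cancellation principle is proved in section \ref{ivc}, and the main theorem and
its corollaries in section \ref{main}. Section \ref{fixed} contains the two
obstructions.

\section{Grothendieck rings and duality}\label{gr}

\subsection{}\label{rings}
We use the rings $\cM_S^{\hat\mu}$ of \cite[2.2]{GLM}. They are generated by
$\LL^{-1}$ and by the classes of varieties over $S$ with a good action of
$\hat\mu=\varprojlim\mu_N$, the action on $S$ being trivial. Besides the scissor
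relations, an affine bundle of rank $r$ over $Y$, with an affine action lifting
the action on $Y$, has class $\LL^r[Y]$. We put $\Lambda=\ZZ[\LL,\LL^{-1}]$, and
$[\mu_N]$ denotes the class of $\mu_N$ with the translation action. By
equivariant compactification and resolution, $\cM_S^{\hat\mu}$ is spanned over
$\Lambda$ by the classes of smooth equidimensional varieties which are proper
over $S$.

A class over a locally closed subset of $S$ is regarded as a class over $S$ by
extension by zero. For $C$ in $\cM_S^{\hat\mu}$ we write $\int C$ for its direct
image in $\cM_k^{\hat\mu}$. If $S$ is open in an affine space and contains the
origin, $C_0$ is the fiber of $C$ at the origin. For $A$ in $\cM_k^{\hat\mu}$,
$\delta_0A$ is the class supported at the origin with fiber $A$. ``Near the
origin'' means on a Zariski neighborhood of the origin.

The convolution product $\ast$ of \cite{looi} and \cite[5.1]{GLM} is
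$\Lambda$-bilinear, commutative and associative, with unit $1$
\cite[Proposition 5.2]{GLM}. Convolution with a constant class, that is, with an
element of $\cM_k^{\hat\mu}$, commutes with restrictions and direct images.

\subsection{}\label{split}
Bittner \cite{bittner}, \cite{bittner2} replaces the relation on affine bundles
by
\begin{equation}\label{proj}
[\PP(V)]=[\PP^{r-1}\times Y]
\end{equation}
for equivariant vector bundles $V\to Y$ of rank $r$. In our situation the two
rings agree. Indeed, over an invariant affine open set $V$ is generated by
sections which are eigenvectors of the action. Hence, after stratifying $Y$, it
is the product of $Y$ with a sum of characters, and $\PP(V)$ is then a disjoint
union of equivariant vector bundles over $Y$. Conversely, after stratification
an affine action has an invariant section, obtained by averaging, so it is
linear; and $V=\PP(V\oplus\cO)\setminus\PP(V)$.

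We may therefore use Bittner's duality. It is an additive involution $\DD$ of
$\cM_S^{\hat\mu}$, commuting with proper direct images, such that
\begin{equation}\label{dual}
\DD(\LL C)=\LL^{-1}\DD C,\qquad \DD[Y]=\LL^{-\dim Y}[Y]
\end{equation}
for $Y$ smooth, equidimensional and proper over $S$.

\subsection{Conical classes}\label{conical}
Let $p:\AA^{n+1}\setminus\{0\}\to\PP^n$ be the projection. We call a class over
$\AA^{n+1}$ \emph{conical} if its restriction to $\AA^{n+1}\setminus\{0\}$ is
$p^*B$ for some $B$ in $\cM_{\PP^n}^{\hat\mu}$.

For $W$ smooth and proper over $\PP^n$, let $\widehat W$ be the total space of
the pull-back of $\cO(-1)$ to $W$. It is smooth and proper over $\AA^{n+1}$,
with fiber $W$ at the origin. If $B=\sum c_j[W_j]$ as in \ref{rings}, a conical
class $C$ attached to $B$ has the form
\begin{equation}\label{cone}
C=\sum_j c_j[\widehat W_j]+\delta_0A .
\end{equation}

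\begin{lem}\label{contract}
If $C$ is conical, then $(\DD C)_0=\DD\int C$.
\end{lem}

\begin{proof}
This is clear for $C=\delta_0A$. For $C=[\widehat W]$ both sides are equal to
$\LL^{-\dim W-1}[W]$.
\end{proof}

\section{Vanishing cycles of homogeneous polynomials}\label{mvc}

\subsection{}\label{DL}
Let $f$ be a non constant function on a smooth connected variety $X$, with zero
locus $X_0(f)$. Take a log-resolution of $(X,X_0(f))$, on which the divisor of
$f$ is $\sum N_iE_i$. For a non empty set of indices $I$, let $E_I^\circ$ be the
set of points lying on exactly the $E_i$ with $i\in I$, and let
$m_I=\gcd_{i\in I}N_i$. Locally along $E_I^\circ$ write $f=uv^{m_I}$ with $u$ a
unit. The covers $\{uw^{m_I}=1\}$ glue to a $\mu_{m_I}$-torsor
$\widetilde E_I^\circ$ over $E_I^\circ$. The motivic nearby cycles of $f$ are
given by the formula of \cite{barc},
\begin{equation}\label{res}
\cS_f=\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}[\widetilde E_I^\circ]
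\quad\text{in }\cM_X^{\hat\mu}.
\end{equation}
Bittner proved in \cite{bittner2} that
\begin{equation}\label{selfdual}
\DD\cS_f=\LL^{1-\dim X}\cS_f .
\end{equation}

We put $\phi_f=[X_0(f)]-\cS_f$. This is $(-1)^{\dim X}\cS_f^{\phi}$ in the
notation of \cite{GLM}. By (\ref{res}), $\phi_f$ commutes with restriction to
open sets and with pull-back to $X\times\AA^1$, and it is supported on
\[
\Sing f:=\{f=0,\ df=0\}.
\]
With our sign, the Thom--Sebastiani theorem (\cite{ts}, \cite{looi},
\cite[Theorem 5.18]{GLM}) reads
$\phi_{f\oplus g,0}=\phi_{f,0}\ast\phi_{g,0}$.

\subsection{}\label{defI}
By an \emph{isolated singularity} we mean a polynomial $f$, in any number
$n\geq1$ of variables, such that the origin is an isolated point of $\Sing f$.
We denote by
\[
\cI\subset\cM_k^{\hat\mu}
\]
the $\Lambda$-module spanned by the classes $\phi_{f,0}$ of isolated
singularities. By the Thom--Sebastiani theorem it is stable under convolution.
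Since $\phi_{xy,0}=\LL$ and $\phi_{x^N,0}=1-[\mu_N]$, it contains $\Lambda$ and
all the $[\mu_N]$.

\subsection{Balanced forms}\label{bal}
Let $F$ be a non zero form of degree $d\geq2$ in $n+1$ variables. We put
\[
\langle F\rangle=[F=0]-[F=1],
\]
where the action is trivial on the affine cone $\{F=0\}$, and $\mu_d$ acts by
homotheties on $\{F=1\}$.

We say that $F$ is \emph{balanced} if the projective hypersurface $V(F)$ has a
log-resolution $\sigma:P\to\PP^n$ on which the divisor $\sum N_iE_i$ of $F$ has
all its multiplicities $N_i$ dividing $d$.

Fix such a resolution. Then $\widehat P\to\AA^{n+1}$ is a log-resolution of
$\{F=0\}$. Its components are the zero section $P$, with multiplicity $d$, and
the $\widehat E_i$. For $I\neq\emptyset$, let $\widetilde E_I^\circ$ be the
cover of \ref{DL} attached to the stratum $E_I^\circ\subset P$ of $\widehat P$.
Its degree is $\gcd(d,m_I)=m_I$. We define
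\begin{equation}\label{BF}
B_F=[V(F)]-\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}[\widetilde E_I^\circ]
\in\cM_{\PP^n}^{\hat\mu},\qquad \beta(F)=\int B_F .
\end{equation}

\begin{prop}\label{balanced}
If $F$ is balanced, then $\phi_F=p^*B_F$ outside the origin, and
\begin{align}
\langle F\rangle&=\phi_{F,0}+(\LL-1)\beta(F),\label{total}\\
\cS_{F,0}&=\LL^{n}\,\DD[F=1].\label{stalk}
\end{align}
\end{prop}

\begin{proof}
Locally on $P$, let $\rho$ be a fiber coordinate of $\widehat P$ and let $z_i$
be an equation of $E_i$. Near $E_I^\circ$ we have
\[
F=u\,\Bigl(\rho^{d/m_I}\prod_{i\in I}z_i^{N_i/m_I}\Bigr)^{m_I},
\]
where $u$ is a unit on $P$. Hence the cover attached to the stratum
$\{\rho\neq0\}$ over $E_I^\circ$ is the pull-back of $\widetilde E_I^\circ$.
This gives the first assertion.

The cover attached to the open stratum of $P$ is $\{F=1\}$. So (\ref{res}) gives
\[
\cS_{F,0}=[F=1]+(1-\LL)\bigl([V(F)]-\beta(F)\bigr).
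\]
Since $[F=0]=1+(\LL-1)[V(F)]$, we get (\ref{total}). Equivalently
$\int\phi_F=\langle F\rangle$, that is, $\int\cS_F=[F=1]$; compare \cite{BBS}.
As $\cS_F$ is conical, (\ref{stalk}) now follows from (\ref{selfdual}) and
Lemma \ref{contract}.
\end{proof}

\begin{prop}\label{enough}
Let $A$ be in $\cM_k^{\hat\mu}$. For $b$ large, $(\LL-1)^bA$ is
\begin{enumerate}
\item a $\Lambda$-linear combination of $1$ and of classes $\langle F\rangle$
with $F$ balanced;
\item a $\Lambda$-linear combination of $1$ and of classes $\phi_{F,0}$ with $F$
balanced.
\end{enumerate}
\end{prop}

\begin{proof}
For a non zero polynomial $g(z_1,\dots,z_n)$ and $m\geq1$, let
\[
V_{g,m}=\{(z,w)\in\AA^n\times\GM\mid g(z)w^m=1\},
\]
with $\mu_m$ acting on $w$.

The classes $[V_{g,m}]$ span $\cM_k^{\hat\mu}$ over $\Lambda$. Indeed, a variety
with $\hat\mu$-action can be partitioned into $\mu_m$-torsors, for various $m$.
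By Kummer theory, it can then be partitioned into pieces of the form
$V_{g,m}\cap\{g_1=\dots=g_s=0\}$, where the $g_j$ are non zero polynomials in
$z$. For $J\subset\{1,\dots,s\}$ put $g_J=\prod_{j\in J}g_j$. The open set
$\{g_J\neq0\}$ of $V_{g,m}$ is isomorphic to $V_{gg_J^m,m}$. By inclusion and
exclusion, the class of our piece is $\sum_J(-1)^{|J|}[V_{gg_J^m,m}]$. Since
$\DD$ is an involution, the classes $\DD[V_{g,m}]$ also span.

Fix $g$ and $m$. Choose a multiple $e$ of $m$ with $e>\deg g$, and let
$h=x_0^e\,g(x_1/x_0,\dots,x_n/x_0)$. Let $\sigma:P\to\PP^n$ be a log-resolution
of $V(h)$, with multiplicities $N_i$. Choose a common multiple $d>e$ of $e$ and
of the $N_i$. Put $r=(d-e)/m$ and
\[
F=h(x_0,\dots,x_n)\,(y_1\cdots y_r)^m .
\]
This form has degree $d$. The bundle of lines in $\sigma^*\cO(-1)\oplus\cO^r$
over $P$ maps to $\PP^{n+r}$, and it is a log-resolution of $V(F)$. The
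multiplicities are the $N_i$, $e$ along $\{x=0\}$, and $m$ along each
$\{y_j=0\}$. Thus $F$ is balanced.

On $\{F\neq0\}$ take as coordinates the $z_i=x_i/x_0$, the units
$x_0,y_2,\dots,y_r$, and the unit $w=x_0^{e/m}y_1\cdots y_r$. Then $F=g(z)w^m$,
and $\zeta\in\mu_d$ multiplies $w$ by $\zeta^{d/m}$. It follows that
\begin{gather*}
[F=1]=(\LL-1)^r[V_{g,m}],\\
\langle F\rangle=\LL^{n+r+1}-(\LL-1)^{r+1}[V_{g,1}]-(\LL-1)^r[V_{g,m}].
\end{gather*}
For $m=1$ the second formula reads
$\langle F\rangle=\LL^{n+r+1}-\LL(\LL-1)^r[V_{g,1}]$. This proves (1) for
$A=[V_{g,1}]$, and the general formula then proves it for $A=[V_{g,m}]$.
Finally, by (\ref{stalk}),
\[
1-\phi_{F,0}=\LL^{n}(1-\LL)^r\,\DD[V_{g,m}],
\]
which proves (2) for $A=\DD[V_{g,m}]$.
\end{proof}

\section{Iterated vanishing cycles and cancellation}\label{ivc}

\subsection{}
Let $g$ be a function on $X$. In \cite[Theorem 3.12]{GLM}, nearby cycles are
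extended to a $\Lambda$-linear map
$\cS_g:\cM_X^{\hat\mu}\to\cM_{X_0(g)}^{\hat\mu^2}$. In \cite[5.1]{GLM} one finds
a $\Lambda$-linear map $\Psi_\Sigma:\cM_S^{\hat\mu^2}\to\cM_S^{\hat\mu}$ such
that $\Psi_\Sigma(A\boxtimes B)=A\ast B$. (We pass from $\GM$-actions to
$\hat\mu$-actions by \cite[Proposition 2.6]{GLM}.) We put
\[
\nu_{g,N}=\Psi_\Sigma\circ\cS_{g^N}:
\cM_X^{\hat\mu}\longrightarrow\cM_{X_0(g)}^{\hat\mu}.
\]
By construction, this map commutes with restriction to open sets and with
extension by zero from closed sets. It vanishes on classes supported on
$X_0(g)$. The motivic Steenbrink formula is the following statement.

\begin{theorem}[{\cite[Theorem 5.7]{GLM}}]\label{GLM}
Let $f$ and $g$ be non constant functions on a smooth connected variety. For
$N\gg0$, the equality
\[
\phi_f-\phi_{f+g^N}=\nu_{g,N}(\phi_f)
\]
holds over $X_0(f)\cap X_0(g)$.
\end{theorem}

\begin{lem}\label{step}
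Let $f$ and $g$ be non zero polynomials on $\AA^n$ vanishing at the origin. For
$N\gg0$ we have, near the origin, $\Sing(f+g^N)=\Sing f\cap\{g=0\}$ and
\begin{equation}\label{linear}
\phi_{f+g^N}=\phi_f|_{g=0}-\nu_{g,N}(\phi_f).
\end{equation}
\end{lem}

\begin{proof}
By generic smoothness, the map $(f,g)$ sends the locus $\{df\wedge dg=0\}$ into
a proper closed subset $\Delta$ of $\AA^2$. For $N\gg0$ the irreducible curve
$u+v^N=0$ meets $\Delta$ in a finite set. The locus $\Sing(f+g^N)$ is sent into
this finite set, so near the origin it lies in $\{g=0\}$. At points where $g=0$,
the functions $f+g^N$ and $f$ have the same value and the same differential.
This proves the first assertion. Near the origin both sides of (\ref{linear})
are now supported on $\{f=g=0\}$, where Theorem \ref{GLM} applies.
\end{proof}

\begin{prop}[Cancellation]\label{cancel}
Let $f_1,\dots,f_s$ be non zero polynomials on $\AA^n$ with $0\in\Sing f_j$, and
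let $c_1,\dots,c_s$ be in $\Lambda$. If
\[
\sum_j c_j\phi_{f_j}=\delta_0A
\]
near the origin, then $A$ belongs to $\cI$.
\end{prop}

\begin{proof}
The operator $C\mapsto C|_{x_1=0}-\nu_{x_1,N}(C)$ is $\Lambda$-linear, commutes
with restriction to open sets, and fixes $\delta_0A$. By Lemma \ref{step}, the
hypothesis therefore remains true if every $f_j$ is replaced by $f_j+x_1^{N_1}$,
with the same large $N_1$. Repeat this with $x_2,\dots,x_n$. We obtain
polynomials $f_j'=f_j+\sum_i x_i^{N_i}$ such that $A=\sum c_j\phi_{f'_j,0}$. By
Lemma \ref{step} again, $\Sing f_j'=\{0\}$ near the origin.
\end{proof}

We shall need to evaluate $\nu_{g,N}$ only in the following case.

\begin{lem}\label{reduced}
Let $Z$ be a smooth variety with a good $\hat\mu$-action, proper over $X$.
Suppose that the divisor of $g$ on $Z$ is a reduced normal crossings divisor
$D_1+\dots+D_s$, with $D_i$ smooth. Suppose also that $Z$ is covered by
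invariant open sets on which $g=z_1\cdots z_s$, with $z_i$ an invariant equation
of $D_i$. Then
\[
\nu_{g,N}([Z])=[\mu_N]\ast\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}[D_I^\circ].
\]
\end{lem}

\begin{proof}
Let $U_I\to D_I^\circ$ be the product of the normal bundles of the $D_i$,
$i\in I$, with zero sections removed. Let $g_I:U_I\to\GM$ be the leading term of
$g$. By \cite[3.10 and Theorem 3.12]{GLM},
\[
\cS_{g^N}([Z])=\sum_{I\neq\emptyset}(-1)^{|I|-1}\bigl[\{g_I^N=1\}\bigr].
\]
On each of the given open sets, $g_I$ and all but one of the $z_i$, $i\in I$, are
fiber coordinates on $U_I$. They identify $\{g_I^N=1\}$ with
$D_I^\circ\times\mu_N\times\GM^{|I|-1}$. The first copy of $\hat\mu$ acts on
$D_I^\circ$ only. The second acts by translation on $\mu_N$ and by characters on
the torus. So the class of this variety is
$(\LL-1)^{|I|-1}[D_I^\circ]\boxtimes[\mu_N]$, and it remains to apply
$\Psi_\Sigma$.
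\end{proof}

\section{Hyperplane sections and the main result}\label{main}

\begin{prop}\label{key}
Let $F$ be a balanced form. For $N\gg0$, the classes
\[
[\mu_N]\ast\langle F\rangle
\qquad\text{and}\qquad
([\mu_N]+\LL-1)\ast\phi_{F,0}
\]
belong to $\cI$.
\end{prop}

\begin{proof}
We write $\mu$ for $[\mu_N]$, and argue by induction on the number $n+1$ of
variables. If $n=0$, then $F$ is an isolated singularity and
$\langle F\rangle=\phi_{F,0}$, so the result follows from \ref{defI}. Assume
$n\geq1$.

\smallskip\noindent\emph{Step 1: the hyperplane.}
Fix a resolution $P$ as in \ref{bal}, and write $B_F=\sum c_j[W_j]$ with $W_j$
smooth and proper over $\PP^n$. Let $t$ be a general linear form, and let
$H\subset\PP^n$ be the hyperplane it defines. By Bertini's theorem, the preimage
$W_{j,H}$ of $H$ in $W_j$ is a smooth divisor, possibly empty, and the preimage
of $H$ in $P$ is a smooth divisor transverse to all the strata. The latter is
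thus a log-resolution for the restriction $F_H$ of $F$ to $\{t=0\}$, with
multiplicities among the $N_i$. Hence $F_H$ is balanced, and $B_{F_H}=B_F|_H$ by
(\ref{BF}).

Take linear coordinates $(x,t)$ on $\AA^{n+1}$, and let $F'(x,t)=F_H(x)$. Define
\begin{equation}\label{ab}
\alpha=\phi_{F,0}-\phi_{F_H,0},\qquad
\gamma=\beta(F)-\LL\beta(F_H)-\phi_{F_H,0}.
\end{equation}
We have $\phi_{F'}|_{t=0}=\phi_{F_H}$. So Proposition \ref{balanced} gives
\begin{equation}\label{diffa}
\phi_F|_{t=0}-\phi_{F'}|_{t=0}=\delta_0\alpha .
\end{equation}

\smallskip\noindent\emph{Step 2: the first relation.}
By (\ref{cone}), $\phi_F$ differs from $\sum c_j[\widehat W_j]$ by a class
supported at the origin, which $\nu_{t,N}$ kills. On $\widehat W_j$ the divisor
of $t$ is the sum of the zero section $W_j$ and of $\widehat W_{j,H}$. Lemma
\ref{reduced} applies, with equations pulled back from the total space of
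$\cO(-1)$. The strata lying over the origin contribute
\[
[W_j\setminus W_{j,H}]+(1-\LL)[W_{j,H}]=[W_j]-\LL[W_{j,H}].
\]
Therefore $\nu_{t,N}(\phi_F)=\mu\ast C_F$, where
\[
C_F=p^*B_{F_H}+\delta_0\bigl(\beta(F)-\LL\beta(F_H)\bigr).
\]

The class $\phi_{F'}$ is a combination of classes $[Z\times\AA^1]$, with $Z$
smooth and proper over $\AA^n$ and $t$ the coordinate of $\AA^1$. The same lemma
gives $\nu_{t,N}(\phi_{F'})=\mu\ast C_{F'}$ with $C_{F'}=\phi_{F_H}$. Thus
\begin{equation}\label{diffb}
C_F-C_{F'}=\delta_0\gamma .
\end{equation}

By (\ref{linear}), (\ref{diffa}) and (\ref{diffb}), for $N\gg0$ we have
$\phi_{F+t^N}-\phi_{F'+t^N}=\delta_0(\alpha-\mu\ast\gamma)$ near the origin.
Proposition \ref{cancel} yields
\begin{equation}\label{R1}
\alpha-\mu\ast\gamma\in\cI .
\end{equation}

\smallskip\noindent\emph{Step 3: the second relation.}
We now work on $\AA^{n+1}\times\AA^1$, with last coordinate $w$. Let $G$ be $F$
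or $F'$. As a function on this space, $G$ has vanishing cycles
$\phi_G\times\AA^1$. We apply Lemma \ref{reduced} to the products with $\AA^1$
of the varieties used in Step 2. For the function $w$ we use instead any
expression of $\phi_G$ as in \ref{rings}. This gives
\begin{align*}
\nu_{t,N}(\phi_G\times\AA^1)&=\mu\ast(C_G\times\AA^1),\\
\nu_{w,N}(\phi_G\times\AA^1)&=\mu\ast(\phi_G\times\{0\}),\\
\nu_{tw,N}(\phi_G\times\AA^1)&=\mu\ast\bigl(C_G\times\GM
+\phi_G|_{t\neq0}\times\{0\}+(1-\LL)\,C_G\times\{0\}\bigr).
\end{align*}
The sum of the first two lines minus the third is supported on $\{t=w=0\}$,
where it equals $\mu\ast(\phi_G|_{t=0}+\LL C_G)$. Likewise, restriction to
$\{t=0\}$ plus restriction to $\{w=0\}$ minus restriction to $\{tw=0\}$ is
restriction to $\{t=w=0\}$. So, for $N\gg0$ and near the origin,
(\ref{linear}) gives
\[
\phi_{G+t^N}+\phi_{G+w^N}-\phi_{G+(tw)^N}
=\bigl((1-\mu)\ast\phi_G|_{t=0}-\LL\,\mu\ast C_G\bigr)\times\{0\}.
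\]
Subtract the identity for $G=F'$ from the identity for $G=F$. By (\ref{diffa})
and (\ref{diffb}) the result is supported at the origin, and Proposition
\ref{cancel} yields
\begin{equation}\label{R2}
(1-\mu)\ast\alpha-\LL\,\mu\ast\gamma\in\cI .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Multiplying (\ref{R1}) by $\LL$ and subtracting (\ref{R2}), we get
\begin{equation}\label{R3}
(\mu+\LL-1)\ast\alpha\in\cI .
\end{equation}
Subtracting $\LL-1$ times (\ref{R1}) from (\ref{R3}), we get
\begin{equation}\label{R4}
\mu\ast\bigl(\alpha+(\LL-1)\gamma\bigr)\in\cI .
\end{equation}
By (\ref{ab}) and (\ref{total}),
\[
\alpha=\phi_{F,0}-\phi_{F_H,0},\qquad
\alpha+(\LL-1)\gamma=\langle F\rangle-\LL\langle F_H\rangle .
\]
So (\ref{R3}) and (\ref{R4}) reduce the statement for $F$ to the statement for
$F_H$.
\end{proof}

\begin{theorem}\label{MT}
For every $A$ in $\cM_k^{\hat\mu}$ there are integers $a,b\geq0$, isolated
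singularities $f_1,\dots,f_s$ and integers $n_1,\dots,n_s$ such that
\[
\LL^a(\LL-1)^bA=\sum_{i=1}^s n_i\,\phi_{f_i,0}.
\]
In particular,
\[
\cI[(\LL-1)^{-1}]=\cM_k^{\hat\mu}[(\LL-1)^{-1}].
\]
\end{theorem}

\begin{proof}
Choose $b\geq 1$ so that $A'=(\LL-1)^{b-1}A$ satisfies both conclusions of
Proposition \ref{enough}. The classes $[\mu_N]$ and $[\mu_N]+\LL-1$ lie in
$\cI$. By Proposition \ref{key}, for $N\gg0$ so do $[\mu_N]\ast A'$ and
$([\mu_N]+\LL-1)\ast A'$. Their difference is $(\LL-1)^bA$, which is therefore
in $\cI$.

After multiplication by a power of $\LL$, this class is a combination of
isolated singularities with coefficients in $\ZZ[\LL]$. The coefficients can be
made integers because $\LL\,\phi_{f,0}=\phi_{f\oplus xy,0}$.
\end{proof}

Let $\overline{\cS}_{f,0}\in\cM_k$ be the class obtained from $\cS_{f,0}$ by
forgetting the action.

\begin{cor}\label{forget}
The classes $\overline{\cS}_{f,0}$ of isolated singularities span
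$\cM_k[(\LL-1)^{-1}]$ over $\Lambda[(\LL-1)^{-1}]$. Their $\Lambda$-span is
dense in the completion of $\cM_k$ for the dimension filtration.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{MT} and the equality
$1=\overline{\cS}_{x^3,0}-\overline{\cS}_{x^2,0}$. For the second, note that
$(\LL-1)^{-1}=\sum_{i\geq1}\LL^{-i}$ in the completion.
\end{proof}

\begin{cor}\label{test}
Let $Q$ be a $\Lambda$-module on which multiplication by $\LL-1$ is injective.
Two $\Lambda$-linear maps $\cM_k^{\hat\mu}\to Q$ which agree on the vanishing
cycles of all isolated singularities are equal.\qed
\end{cor}

\subsection{}
Here are two illustrations for $k=\CC$.

Let $Y$ be a quasi-projective variety with an automorphism of finite order.
Apply the Hodge characteristic of \cite[section 6]{GLM} to Theorem \ref{MT}. In
the Grothendieck group of Hodge structures with an automorphism of finite order,
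the class of $H_c^*(Y,\QQ)$, multiplied by $[\QQ(-a)]([\QQ(-1)]-1)^b$, is an
integral combination of vanishing cohomologies of isolated hypersurface
singularities.

For a field $K$, the Poincar\'e polynomial with coefficients in $K$ of smooth
projective varieties extends to a ring morphism $P_K:\cM_\CC\to\ZZ[u,u^{-1}]$
with $P_K(\LL)=u^2$; see \cite{GS}, \cite{bittner}. For every prime $\ell$ we
have $P_{\FF_\ell}\neq P_\QQ$, since there are smooth projective varieties with
$\ell$-torsion in their cohomology. By Corollary \ref{forget}, some isolated
singularity satisfies
$P_{\FF_\ell}(\overline{\cS}_{f,0})\neq P_\QQ(\overline{\cS}_{f,0})$, although
its topological Milnor fiber is a bouquet of spheres.

\section{Fixed points and two obstructions}\label{fixed}

\subsection{}
Put $\overline{\cM}=\cM_k/(\LL-1)$. We shall use the $\Lambda$-linear map
$q:\cM_S^{\hat\mu}\to\cM_S$ which sends $[Y]$ to $[Y/\hat\mu]$; see \cite{looi},
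\cite{bittner}. We also need an invariant of fixed loci which keeps track of the
dimension of the ambient variety.

\begin{lem}\label{theta}
There are additive maps $\fix,\theta:\cM_k^{\hat\mu}\to\overline{\cM}$ such that
$\fix[Y]=[Y^{\hat\mu}]$ for every $Y$, and $\theta[Y]=(\dim Y)[Y^{\hat\mu}]$ for
$Y$ smooth, projective and equidimensional. They satisfy
\[
\fix(\LL A)=\fix A,\qquad
\theta(\LL A)=\theta(A)+2\fix A,\qquad
\theta(\DD A)=-\theta(A).
\]
\end{lem}

\begin{proof}
Fix a finite quotient of $\hat\mu$, and work first in the group defined by the
scissor relations alone. There $\fix$ is clearly well defined. If $V\to Y$ is an
equivariant vector bundle of rank $c$, the fixed locus of $\PP(V)$ is the union
of the projectivized eigenbundles over $Y^{\hat\mu}$. Hence
$\fix[\PP(V)]=c\fix[Y]$.

By \cite[section 7]{bittner}, the group is presented by the classes of smooth
projective varieties and the equivariant blow-up relations. Let $Y'$ be the
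blow-up of $Y$, of dimension $n$, along an invariant smooth center $Z$ of
codimension $c$, and let $E$ be the exceptional divisor. We have
$\fix[E]=c\fix[Z]$ and $\fix[Y']=\fix[Y]+(c-1)\fix[Z]$. Therefore
\[
n\fix[Y']-(n-1)\fix[E]=n\fix[Y]-(n-c)\fix[Z],
\]
so that $\theta$ is well defined.

By \ref{split}, it suffices to check relation (\ref{proj}) when $V$ is the
product of $Y$ with a representation, of dimension $r$ say. By additivity we may
take $Y$ smooth and projective. Then $\theta$ takes the value
$(\dim Y+r-1)\,r\fix[Y]$ on both sides. The case $r=2$ of this computation gives
the formula for $\theta(\LL A)$. Thus $\LL$ acts invertibly on the pair
$(\fix,\theta)$, and both maps extend to $\cM_k^{\hat\mu}$. The formula for
$\DD$ follows from (\ref{dual}).
\end{proof}

\begin{theorem}\label{obs}
For an isolated singularity $f$ in $n$ variables, the equalities
\[
\fix\phi_{f,0}=1,\qquad
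2\theta(\phi_{f,0})-2q(\phi_{f,0})=2(n-1)
\]
hold in $\overline{\cM}$. Consequently, for every $A$ in $\cI$, both $\fix A$
and $2\theta(A)-2q(A)$ lie in the image of $\ZZ$.
\end{theorem}

\begin{proof}
Let $X$ be a neighborhood of the origin in which $\Sing f=\{0\}$, so that
$\phi_f=\delta_0\phi_{f,0}$. Take a log-resolution on which the preimage of the
origin is a union of components $E_i$. These components have $N_i\geq2$. By
(\ref{res}), $\cS_{f,0}$ is congruent modulo $\LL-1$ to the sum of their classes
$[\widetilde E_i^\circ]$, and these covers have no fixed points. This gives the
first equality.

Let $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset$ the whole resolution. Over $X$
we have $[X\setminus X_0(f)]=\sum_I(-1)^{|I|}[E_I]$. Hence
\begin{align*}
\LL^n\DD[X\setminus X_0(f)]
&=\sum_I(-\LL)^{|I|}[E_I]=\sum_I(1-\LL)^{|I|}[E_I^\circ]\\
&=[X\setminus X_0(f)]+(1-\LL)q(\cS_f).
\end{align*}
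Since $\LL^n\DD[X]=[X]$ and $q(\cS_f)=[X_0(f)]-q(\phi_f)$, it follows that
\[
\LL^n\DD[X_0(f)]=\LL[X_0(f)]-(\LL-1)q(\phi_f).
\]
Together with (\ref{selfdual}) this gives
$\LL^n\DD\phi_f=\LL\phi_f-(\LL-1)q(\phi_f)$. Because $\phi_f$ is supported at
the origin, the same identity holds for $\phi_{f,0}$ in $\cM_k^{\hat\mu}$.
Applying $\theta$ and using $\fix\phi_{f,0}=1$, we find
\[
2n-\theta(\phi_{f,0})=\theta(\phi_{f,0})+2-2q(\phi_{f,0}),
\]
which is the second equality. The last assertion follows from the rules of Lemma
\ref{theta} for multiplication by $\LL$.
\end{proof}

\begin{cor}
Let $h(x_0,x_1,x_2)$ be the equation of a smooth plane cubic $Y$. Then none of
the classes
\[
[Y],\qquad (\LL-1)[Y],\qquad \phi_{yh,0}
\]
belongs to $\cI$. Here $y$ is a fourth variable.
\end{cor}

\begin{proof}
The Hodge--Deligne polynomial, specialized at $v=u^{-1}$, is defined on
$\overline{\cM}$ and sends $[Y]$ to $2-u-u^{-1}$. So no non zero multiple of
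$[Y]$ lies in the image of $\ZZ$. Now $\fix[Y]=[Y]$, and $2\theta-2q$ sends
$(\LL-1)[Y]$ to $4[Y]$. By Theorem \ref{obs}, the first two classes are not in
$\cI$.

Blowing up the line $x_0=x_1=x_2=0$ gives a log-resolution of $yh$, and
(\ref{res}) yields
\[
\phi_{yh,0}=1+(\LL-1)[\PP^2]-\LL(\LL-1)[Y].
\]
Since $\cI$ contains $\Lambda$, the third class is not in $\cI$ either.
\end{proof}

\end{document}
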